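\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bR}{\bar R}
\newcommand{\bV}{\bar V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pp}{\mathbf p}

\title{The Schl\"afli types of alternating regular and chiral polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every rank, the Schl\"afli types of the regular and chiral polytopes whose automorphism groups are large alternating groups. If a symbol has no entry $2$ and is neither spherical nor Euclidean, then for all sufficiently large $n$ the group $A_n$ is the automorphism group of both a regular and a chiral polytope of that type. Every other symbol occurs for only finitely many $n$.
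\end{abstract}

\section{Introduction}

Problem 32 of~\cite{problems}, due to Hartley, asks which alternating groups are automorphism groups of regular or chiral polytopes. Most work on it prescribes the rank. For regular polytopes the highest rank was determined in~\cite{CFLM}, and Mixer~\cite{Mixer} and Fernandes and Leemans~\cite{FL} found all the ranks that occur. For chiral polytopes, every rank occurs for all large $n$~\cite{CHOP,CHO}. Those chiral examples have type $\{3,\ldots,3,k\}$, where $k$ comes out of the construction.

The finer problem is to prescribe the whole Schl\"afli symbol. In rank $3$ this is closely related to Higman's conjecture on alternating quotients of triangle groups, settled by work of Conder~\cite{Conder} and Everitt~\cite{Everitt}. Chiral maps of every hyperbolic type, with alternating or symmetric group, were found in~\cite{CHNS}. In higher rank, as far as we know, only special families of types have been treated. The obstacle is the intersection property. It passes neither to quotients nor to covers, and it can fail for congruence quotients of Coxeter groups~\cite{MS}. Mixing does not produce new simple groups. Methods for word-hyperbolic groups do not apply either, since for most symbols of high rank the Coxeter group contains $\Z^2$.

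Here we solve the finer problem for large $n$, in every rank and in both the regular and the chiral case. Apart from the spherical symbols, the Euclidean symbols and those with an entry $2$, every symbol occurs for all sufficiently large $n$ (Theorem~\ref{main}).

We use several earlier ideas. The embedding of a Coxeter group in a finite extension of a right-angled one is due to Haglund and Wise~\cite{HW}. Theorem~\ref{hull} is a version for right-angled Coxeter groups of a theorem of Auinger, Bitterlich and Otto~\cite{ABO} on free groups, with a different proof. Lemma~\ref{flats} is in the spirit of Caprace's cocompactness theorem~\cite{Caprace}. Joining permutation diagrams and then applying a theorem of Jordan goes back to Higman and Conder~\cite{Conder}; see Buran~\cite{Buran} for alternating quotients of right-angled Coxeter groups.

Section~\ref{s2} collects the background, and Section~\ref{s3} constructs the finite groups that serve as building blocks. In Section~\ref{s4} we label the walls of a Coxeter group by generators of these groups. Section~\ref{s5} produces a finite quotient with the intersection property, and Section~\ref{s6} carries that property over to alternating groups. The main theorem is in Section~\ref{s7}.

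\section{Background and Basic Notions}\label{s2}

Let $(W,S)$ be a Coxeter system of finite rank $r$, let $W^+$ be its even subgroup, and put $W_I=\langle I\rangle$ for $I\subseteq S$. Let $H$ be $W$ or $W^+$, and put $H_I=H\cap W_I$. A homomorphism $\theta$ defined on $H$ has the \emph{intersection property} if
\[
\theta(H_I)\cap\theta(H_J)=\theta(H_{I\cap J})\qquad\text{for all } I,J\subseteq S .
\]
We call $\theta$ \emph{polytopal} if it is also injective on $H_I$ whenever $|I|\le2$.

Let $W=[p_1,\ldots,p_{r-1}]$ be a string Coxeter group. The automorphism groups of the regular polytopes of type $\{p_1,\ldots,p_{r-1}\}$ are the polytopal images of $W$~\cite[Section 2E]{arp}. Those of the chiral polytopes of this type are the polytopal images of $W^+$ whose kernels are not normal in $W$~\cite{SW}.

Until Section~\ref{s7}, \emph{$W$ is irreducible, is neither finite nor affine, and has all $m_{st}$ finite}. Its diagram need not be a string.

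Let $V$ be the geometric representation, with simple roots $\alpha_s$ and form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Elements of $W$ are called \emph{chambers}. We identify each reflection with its \emph{wall}, which divides the chambers into two half-spaces. Two walls \emph{cross} if all four intersections of their half-spaces are nonempty. This happens exactly when their roots satisfy $|(\alpha,\beta)|<1$, and there are finitely many orbits of crossing pairs.

A positive root $\beta$ \emph{dominates} another positive root $\beta'$ if the negative half-space of $\beta$ lies in that of $\beta'$. One of the two dominates the other exactly when $(\beta,\beta')\ge1$, and only finitely many positive roots dominate no other~\cite{BH}. The support of a positive root is connected, and its nonzero coefficients are at least $1$~\cite{Brink}. Only finitely many positive roots have height (sum of coefficients) below a given bound.

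Let $C$ be the Niblo--Reeves complex~\cite{NR}, a locally finite CAT(0) cube complex on which $W$ acts. A vertex is a choice of one half-space for each wall, such that the chosen half-spaces meet pairwise and all but finitely many contain the chamber $1$. Two vertices span an edge if they differ at one wall, and that wall is then \emph{adjacent} to both. The chambers are vertices. For $K\subseteq S$, the vertices that agree with $1$ at all walls outside $W_K$ form a convex subcomplex $C_K$. This is the complex of $W_K$, and its chambers are the elements of $W_K$.

An \emph{affine subgroup} is a conjugate $P=gW_Ag^{-1}$ with $A\subseteq S$ irreducible affine. Let $A^\perp$ consist of the generators outside $A$ that commute with $A$, and put $P^\perp=gW_{A^\perp}g^{-1}$. By~\cite{Deodhar}, $P$ determines $A$ and has normalizer $P\times P^\perp$. The walls of $P$ fall into some number $d$ of parallel classes, and walls in different classes cross. The \emph{flat} $C^P=gC_{A\cup A^\perp}$ is therefore a product $\Z^d\times C_{A^\perp}$. Proper parabolic subgroups of $P$ are finite, so a parabolic subgroup containing two parallel walls of $P$ contains $P$.

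Every vertex $x$ of $C$ has a coordinate $x_P\in\Z^d$, which records its position relative to the walls of $P$. The \emph{$P$-depth} of $x$ is the $\ell^1$-distance from $x_P$ to the set of coordinates of chambers. That set is permuted simply transitively by $P$. It is at finite Hausdorff distance from the rational subspace $U_P$ spanned by the translations of $P$.

Let $\bV$ be the quotient of $V$ by the radical of the form; it has dimension at least $3$. By theorems of Vinberg and of Benoist and de la Harpe, $W$ acts faithfully on $\bV$ and is Zariski dense in $O(\bV)$; see~\cite{BdH,Cornulier}. These representations are defined over a number field. The primes $p,q$ below are large and split completely in it, and we fix a prime ideal above each. We write $V_p$ and $\bV_p$ for the reductions, and $\Omega_p$ for the commutator subgroup of $O(\bV_p)$.

\begin{proposition}\label{exp}
Let $Q_0$ be a finite quotient of $W$, and let $Q$ be the image of $W$ in $Q_0\times O(\bV_p)$. There is $\epsilon>0$ such that, for all large $p$, the group $Q$ contains $1\times\Omega_p$, and at least $\epsilon|X|$ edges of its Cayley graph leave any set $X$ with $|X|\le|Q|/2$.
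\end{proposition}

\begin{proof}
Regard the sum of $\bV$ and the regular representation of $Q_0$ as a representation over $\mathbb Q$. The identity component of the Zariski closure of $W$ is a subdirect product of Galois conjugates of $SO(\bV)$, so it is semisimple. The first claim is strong approximation~\cite{Nori} for the kernel of $W\to Q_0$. The second is Theorem 1 of~\cite{SGV}, by which the reductions modulo large primes are expanders whenever this identity component is perfect.
\end{proof}

We also use Jordan's theorem~\cite[Section 3.3]{DM}: for each $c$, a primitive group of large enough degree contains the alternating group if some nontrivial element moves at most $c$ points.

\section{Building Blocks}\label{s3}

Let $T$ be a finite set of \emph{labels}, certain pairs of which are \emph{linked}. Let $R$ be the right-angled Coxeter group generated by $T$ in which linked labels commute. For $D\subseteq T$, let $R_D=\langle D\rangle$, and let $\pi_D\colon R\to R_D$ be the retraction that kills the other labels. Let $D^\perp$ be the set of labels linked to every label of $D$.

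Fix a non-decreasing function $f$ with $f(0)=1$. Let $\bR$ be the largest quotient of $R$ in which, for every $D$, the image $\bR_D$ of $R_D$ satisfies all laws of the symmetric group of degree $f(|D|)$. Let $\omega(j)$ be the order of the free group of rank $j$ in the variety generated by the symmetric group of degree $f(j)$, and put $\omega(-1)=1$. This order is finite~\cite{Neumann}, and $|\bR_D|\le\omega(|D|)$.

Since $f$ is non-decreasing, the retractions descend to $\bR$. Hence $\bR_D\cap\bR_E=\bR_{D\cap E}$, and $\bR_D$ is obtained from $D$ by the same construction. In particular we have the following criterion.

\begin{quote}
$(*)$ An action of $R_D$ factors through $\bR_D$ if, for each $D'\subseteq D$, every $R_{D'}$-orbit has at most $f(|D'|)$ points or is an $\bR_{D'}$-set.
\end{quote}

A \emph{diagram} over $D$ is a finite set with a partially defined involution $x\mapsto xt$ for each $t\in D$, subject to one condition: if linked labels $s,t$ are both defined at $x$, then $xst$ and $xts$ are defined and equal. Fixed points are allowed. Letting each label fix the points where it is undefined gives an action of $R_D$, the \emph{completion}.

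We view a diagram as a labelled graph, and speak of $E$-paths and $E$-components for $E\subseteq D$. A path $\pp$ has a value $[\pp]\in\bR$. An $E$-component is \emph{complete} if all labels of $E$ are defined everywhere on it and it is an $\bR_E$-set.

\begin{definition}
A diagram is \emph{convex} if, whenever a path $\pp$ from $x$ to $y$ has $[\pp]\in\bR_E$, there is an $E$-path from $x$ to $y$ with the same value.
\end{definition}

If $Y$ is a convex diagram over $D$ and $O$ is a finite $\bR_D$-set, then the product diagram $Y\times O$ is convex.

Suppose that the $D$-components of a diagram $X$ are convex. The \emph{hull} $X^D$ consists of the symbols $xa$, with $x\in X$ and $a\in\bR_D$, where $x([\pp]a)=ya$ for each $D$-path $\pp$ from $x$ to $y$. Labels in $D$ act by right multiplication. For a label $h\notin D$, put $L=D\cap\{h\}^\perp$ and define
\[
(xa)h=(xh)a\qquad\text{if $xh$ is defined and $a\in\bR_L$.}
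\]
Suppose that $xa=x'a'$ with $a,a'\in\bR_L$. By convexity there is an $L$-path from $x$ to $x'$ with value $aa'^{-1}$. If $xh$ is defined, then so is $x'h$, and the same word leads from $xh$ to $x'h$. Thus $h$ is well defined. Convexity also shows that $X$ embeds in $X^D$. The map $(y,o)a\mapsto(ya,oa)$ identifies $(Y\times O)^D$ with $Y^D\times O$.

Fix integers $1=b_0\le b_1\le\cdots$ and put $b(j,m)=b_j\,\omega(j-1)^{2m}$. Put $m_{|T|}=0$ and $m_{j-1}=m_j+2^j+2$. The next definition is by induction on the set of labels.

\begin{definition}
A diagram is \emph{$m$-tame} if, for every set $D$ of its labels, each $D$-component is a component of a product $Y\times O$. Here $O$ is a finite $\bR_D$-set, and $Y$ is a diagram over $D$ with at most $b(|D|,m)$ vertices whose restrictions to proper subsets of $D$ are $m$-tame.
\end{definition}

Complete components have this form, with $Y$ a point. A $D$-component of an $m$-tame diagram has at most $b(|D|,m)\,\omega(|D|)$ vertices.

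\begin{theorem}\label{hull}
Suppose that $f(i)\ge b(i,m_0)$ for all $i$. Let $D\subseteq T$ and $j=|D|$.
\begin{enumerate}
\item[(a)] If $m\le m_j$, then every $m$-tame diagram over $D$ is convex.
\item[(b)] Let $m\le m_j-2$, and let $X$ be an $m$-tame diagram whose labels include $D$. Then $X^D$ is an $(m+1)$-tame diagram. Let $\Sigma$ be a $D'$-component of $X^D$, and put $E=D\cap D'$. Choose $xa\in\Sigma$, with $a\in\bR_B$ and $B\subseteq D$, so that $|B|$ is as small as possible. Then
\begin{equation}\label{comp}
\Sigma=Za\bR_E,
\end{equation}
where $Z$ is the $(D'\cap B^\perp)$-component of $x$ in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Formula~\eqref{comp} leaves three possibilities for $\Sigma$.
\begin{enumerate}
\item[(i)] If $D'\subseteq D$, then $\Sigma$ is complete.
\item[(ii)] If $D'\not\subseteq D$ and $D'\subseteq B^\perp$, then $Z$ is a $D'$-component and $a$ commutes with $\bR_E$. The map $z\mapsto za$ is an isomorphism from $Z^E$ to $\Sigma$. So $\Sigma$ is complete if $Z$ is, and $|\Sigma|\le|Z|\,\omega(|D'|-1)$.
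\item[(iii)] Otherwise $D'\cap B^\perp$ and $E$ are proper subsets of $D'$, so $|\Sigma|\le b(|D'|,m+1)$.
\end{enumerate}

\emph{Proof of (a).} It suffices to treat an $m$-tame diagram $Y$ with at most $b(j,m)$ vertices. Let $\pp$ be a path from $x$ to $y$ with value $a\in\bR_E$; we may assume that $E\subsetneq D$. Form the hull along $E$, and then the hulls along all other proper subsets of $D$, one after another. This is possible by (b) for smaller sets, and gives a diagram $Y^*$ containing $Y^E$.

By (i)--(iii), once the hull along $D'$ has been taken, each $D'$-component is complete or has at most $b(|D'|,m_0)$ vertices, and this persists under the later hulls. The size bound also holds for $D'=D$. By $(*)$, the completion of $Y^*$ is an $\bR_D$-set. Hence $xa=y$ in $Y^E$, which says that some $E$-path from $x$ to $y$ has value $a$.

\emph{Proof of (b).} The $D$-components of $X$ are convex by (a), so $X^D$ is defined. Let $Y$ be one of them, and let $B,L\subsetneq D$. The diagrams $Y^B$, $Y^L$ and $(Y^B)^L$ are $(m+2)$-tame by induction, hence convex. Each maps naturally to $Y\bR_D\subseteq X^D$.

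Suppose that two vertices of one of these diagrams have images $z$ and $zu$, where $u\in\bR_E$. The stabilizer in $\bR_D$ of a vertex of $Y$ consists of values of closed paths in $Y$. So the two vertices are joined by a path with value $u$, and hence by an $E$-path. Taking $E=\emptyset$ shows that these diagrams embed in $Y\bR_D$. In general, each meets an $\bR_E$-orbit in at most one $E$-component.

We first show that, for all $B,L\subseteq D$,
\begin{equation}\label{tri}
Y\bR_B\cap Y\bR_L=Y\bR_{B\cap L}.
\end{equation}
We may assume that both sets are proper. A point of $y\bR_B\cap Y^L$ lies in the $B$-component of $y$ in $Y^L$. By~\eqref{comp} for $L$, that component lies in $Y\bR_{B\cap L}$. This proves~\eqref{tri}.

If two linked labels $h,h'\notin D$ are defined at a point of $X^D$, then by~\eqref{tri} the point has the form $xa$, where $a$ commutes with both and both are defined at $x$. The defining condition of a diagram therefore holds for $h,h'$. It is clear for the other pairs of labels.

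Next we prove~\eqref{comp}. The set $Za\bR_E$ is connected and is closed under $E$. We must show that it is closed under each $h\in D'\setminus D$. As $x$ may be replaced by any point of $Z$, suppose that $h$ is defined at $z=xau$, where $u\in\bR_E$. Let $Y$ be the $D$-component of $x$, and put $L=D\cap\{h\}^\perp$, so that $z\in Y\bR_L$. If $L=D$, then $h\in B^\perp$ and $zh=(xh)au$, as required.

Otherwise $|B|\le|L|<j$. The points $xa$ and $z$ lie in $(Y^B)^L$, and so in the same $E$-component of it. Apply~\eqref{comp} first to the hull of $Y^B$ along $L$, and then to the hull of $Y$ along $B$. This gives
\[
z=x_1au_1u_2,\qquad x_1\in Z,\quad u_1\in\bR_{E\cap B},\quad u_2\in\bR_{E\cap L}.
\]
The point $zu_2^{-1}\in\Sigma$ lies in both $Y\bR_B$ and $Y\bR_L$. By~\eqref{tri} and the minimality of $B$, we have $B\subseteq L$. Hence $h\in B^\perp$ and $au_1u_2\in\bR_L$. So $x_1h$ is defined, and $zh=(x_1h)au_1u_2\in Za\bR_E$.

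Finally, we check tameness by induction on $|D'|$, for all $X$ at once. Cases (i) and (iii) are immediate. In case (ii), $Z$ is a component of some $Y\times O$ as in the definition, so $\Sigma$ is a component of $Y^E\times O$. The diagram $Y^E$ has at most $b(|D'|,m+1)$ vertices, and its proper restrictions are $(m+1)$-tame by induction.
\end{proof}

\section{Flats and Labels}\label{s4}

Let $c_0$ be the number of values taken by the form on roots of crossing walls. Let $d_0\ge1$ bound the number of parallel classes of an affine subgroup, and put $c=c_0d_0$. A vertex of $C$ is \emph{$P$-deep} if its $P$-depth exceeds $c$.

\begin{lemma}\label{flats}
Let $P$ be an affine subgroup.
\begin{enumerate}
\item[(a)] The roots of a parallel class of $P$ have the form $\pm(\alpha+i\delta)$, $i\in\Z$. A root orthogonal to $\delta$ belongs to $P\times P^\perp$. So does any wall that crosses more than $c_0$ walls of the class.
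\item[(b)] A $P$-deep vertex lies in $C^P$, and all walls adjacent to it belong to $P\times P^\perp$.
\item[(c)] If a vertex of $C^P$ is $P'$-deep and $P'\ne P$, then $P$ and $P'$ commute.
\item[(d)] The distance from a vertex to the nearest chamber is bounded in terms of its greatest depth.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $P=W_A$. Then $\delta$ is a multiple of the positive null vector $\delta_A$ of $A$. The number $(\delta_A,\alpha_s)$ is zero for $s\in A\cup A^\perp$ and is negative otherwise. So a root orthogonal to $\delta$ is supported on $A\cup A^\perp$. If the wall of $\beta$ crosses more than $c_0$ walls of the class, then $(\beta,\alpha+i\delta)$ takes some value twice, and $(\beta,\delta)=0$.

(b) Let $h$ be a wall adjacent to a $P$-deep vertex $x$. Choose two neighbouring chambers separated by $h$, and let $u$ be the one on the side of $x$. Every wall that separates $x$ from $u$ crosses $h$. More than $c_0$ of these walls lie in one parallel class of $P$, so (a) applies. If $x\notin C^P$, then the first edge of a geodesic from $x$ to $C^P$ would cross a wall outside $P\times P^\perp$.

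(c) Two parallel walls of $P$ are adjacent to the vertex. By (b) they lie in $P'\times P'^\perp$. As they do not commute, they lie in the same factor, and that factor contains $P$. Since $P\ne P'$, it is $P'^\perp$.

(d) We may assume that $1$ is a chamber nearest to $x$. Then no simple wall separates $x$ from $1$. A positive root $\beta$ whose wall does separate them dominates no simple root, so
\begin{equation}\label{small}
(\beta,\alpha_s)<1\qquad\text{for all }s\in S.
\end{equation}

We claim that all but finitely many positive roots satisfying~\eqref{small} lie in standard affine subgroups $W_A$. Otherwise there are such roots $\beta_i$, lying in no $W_A$, whose heights $h_i$ tend to infinity and for which $\beta_i/h_i$ has a limit $\xi$. Then $\xi\ge0$, $(\xi,\xi)=0$ and $(\xi,\alpha_s)\le0$ for all $s$. So $(\xi,\alpha_s)=0$ on the support of $\xi$, and every component $A$ of that support is affine.

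For large $i$, the support of $\beta_i$ is connected and properly contains $A$. Thus $\beta_i$ has coefficient at least $1$ at a neighbour of $A$, and $(\beta_i,\xi)\le-\epsilon$ for a fixed $\epsilon>0$. Given $\eta>0$, for large $i$ we can write $\beta_i/h_i=(1-\eta)\xi+\zeta$, where $\zeta\ge0$ has height $\eta$. Then~\eqref{small} gives
\[
0<(\beta_i,\beta_i)/h_i\le-(1-\eta)\epsilon+\eta,
\]
which is false for small $\eta$. This proves the claim.

It remains to count the separating walls in a standard affine subgroup $P$. The coordinate $x_P$ satisfies the inequalities defining the fundamental alcove, which is a bounded simplex. A chamber of $P$ nearest to $x_P$ violates each of them by at most the depth of $x$. So the number of these walls is bounded in terms of that depth.
\end{proof}

By (c), changing the $P$-coordinate of a vertex inside $C^P$ does not create, remove or alter any other deep coordinate. Such a change also commutes with changes of the other deep coordinates. We use this without further comment.

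Two distinct walls \emph{touch} if they are adjacent to a common vertex but do not cross.

\begin{lemma}\label{touch}
There are finitely many $W$-orbits of touching pairs. For each $K\subseteq S$, there are finitely many $W_K$-orbits of walls outside $W_K$ that are adjacent to a vertex of $C_K$.
\end{lemma}

\begin{proof}
Suppose that two walls touch at a $P$-deep vertex. Either they are consecutive parallel walls of $P$, and such pairs form finitely many orbits, or both lie in $P^\perp$. In the second case, replace the $P$-coordinate by that of a chamber. Repeating this leads to a vertex with no deep coordinate. Lemma~\ref{flats}(d) and local finiteness prove the first statement.

For the second, choose a positive root $\beta$ of least height in the orbit, so that $(\beta,\alpha_s)\le0$ for $s\in K$. If $\beta$ dominated another positive root $\beta'$, then $(\beta,\beta')\ge1$, so $\beta'$ would not belong to $W_K$. Its wall would then separate $C_K$ from the negative half-space of $\beta$, contrary to adjacency. So $\beta$ lies in a finite set.
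\end{proof}

Let $Q$ be as in Proposition~\ref{exp}. The \emph{label} of a wall is the image of its reflection in $Q$. The edge $\{g,gs\}$ of the Cayley graph of $Q$ has label $gsg^{-1}$.

\begin{lemma}\label{walk}
Fix $Q_0$ and $k$, and let $p$ be large. For every set $D$ of at most $k$ labels there is a vertex of the Cayley graph with the following property. For each $t\in D$, some closed walk at that vertex uses exactly one edge with label in $D$, and this edge has label $t$.
\end{lemma}

\begin{proof}
The group $\Omega_p$ is transitive on the unit vectors of $\bV_p$. So the centralizers in $Q$ of all labels have order within a constant factor of one number $z$, and $z=o(|Q|)$. Delete the $O(z)$ edges with labels in $D$. By expansion, one component $X$ of the remaining graph contains all but $O(z)$ vertices. It suffices to find, for each $t\in D$, an edge labelled $t$ with both ends in $X$.

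Let $t$ be conjugate to $s\in S$, and put $\mathcal G=\{g\in Q:gsg^{-1}=t\}$. The conjugacy class of $s$ in $W$ is infinite. Choose chambers $u_1,\ldots,u_m$, on the same side of the wall $s$ as $1$, such that the $u_i^{-1}su_i$ are distinct. Geodesics from $1$ to these chambers cross a finite set of walls $s'\ne s$.

The root of such an $s'$ has nonzero projection to $\alpha_s^\perp$ in $\bV_p$. Under the stabilizer of $\alpha_s$ in $\Omega_p$, this projection has an orbit of size at least $(p-1)/2$. Hence $gs'g^{-1}\in D$ for only $o(z)$ elements $g\in\mathcal G$. Every other $g\in\mathcal G$ lies in the same component as $gu_1,\ldots,gu_m$.

The sets $\mathcal Gu_i$ are disjoint for large $p$, so at most $O(z)/m+o(z)$ elements of $\mathcal G$ lie outside $X$. Taking $m$ and then $p$ large, more than half of $\mathcal G$ lies in $X$. Since $\mathcal Gs=\mathcal G$, some edge $\{g,gs\}$ with $g\in\mathcal G$ has both ends in $X$.
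\end{proof}

We now fix $Q$. Choose a large prime $q$, with prime ideal $\mathfrak q$. Let $\mathcal E$ be the $\mathbb F_q$-space spanned by symbols $\langle\beta\rangle$, for the unit vectors $\beta\in\bV_q$, subject to $\langle-\beta\rangle=-\langle\beta\rangle$. Summing over inversions defines a homomorphism $W\to\mathcal E\rtimes O(\bV_q)$ with $s\mapsto(\langle\alpha_s\rangle,s)$. Let $Q_0$ be the image of $W$ in the product of this group and the linear group of $V$ modulo $\mathfrak q^2$. Then choose $p$ large.

Let $T$ be the set of labels. Two labels are \emph{linked} if they are the labels of two crossing walls. A label determines its root in $V_q$ up to sign. Let $T_K$ be the set of labels whose root in $V_q$ is supported on $K$, and put $T_0=\bigcup_{K\ne S}T_K$. Clearly $T_I\cap T_J=T_{I\cap J}$.

The group $W$ acts on $T$ by conjugation. Let $F$ be the induced permutation group, $\bar w$ the image of $w$, and $N$ the kernel. Thus $N$ is the preimage of the centre of $Q$. For $H\in\{W,W^+\}$, let $F_H$ be the image of $H$ in $F$.

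Let $\hat w\in R$ be the product of the labels along a path in $C$ from $1$ to $w$. It does not depend on the path, as $C$ is simply connected. Following~\cite{HW}, we obtain a homomorphism
\[
\varphi\colon W\to R\rtimes F,\qquad w\mapsto\hat w\,\bar w .
\]

\begin{lemma}\label{labels}
The primes $q$ and $p$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] Linked labels are distinct. Touching walls have distinct unlinked labels.
\item[(b)] A wall adjacent to a vertex of $C_K$, with label in $T_K$, belongs to $W_K$.
\item[(c)] The labels along a parallel class of an affine subgroup $P$ repeat with period $e=q^2p$. A period consists of $e$ distinct, pairwise unlinked labels. Each vertex of $C^P$ lies on exactly two edges with labels from this set.
\item[(d)] We have $N\le W^+$, and $N\cap W_I=1$ for $|I|\le2$. The Sylow $2$-subgroups of $F_H$ are not cyclic, and every label has a stabilizer of even order in $F_H$.
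\item[(e)] If $|D|\le30r$, then $\pi_D(\varphi(N))=R_D$. Moreover, some label outside $T_0$ is neither equal nor linked to any label in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{touch}, the form takes finitely many values on roots of walls that are equal, cross or touch. Choose $q$ so that these values remain distinct modulo $\mathfrak q$, and so that touching walls have different reflections on $V_q$. This gives (a). Part (b) follows from the second statement of that lemma, again for large $q$.

(c) The product $\tau$ of two consecutive reflections of the class is unipotent and is nontrivial on $\bV$. There are finitely many such elements up to conjugacy. For large primes, $\tau$ has order $q^2$ modulo $\mathfrak q^2$, order dividing $q^2$ in $\mathcal E\rtimes O(\bV_q)$, and order $p$ on $\bV_p$. This gives the period. The labels are unlinked because $(\alpha+i\delta,\alpha+i'\delta)=1$.

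Let the walls of the class adjacent to $x\in C^P$ have roots $\alpha$ and $\alpha+\delta$. Suppose that a third wall adjacent to $x$, with root $\beta$, has its label in the same set. It touches both, and $(\beta,\alpha)\equiv(\beta,\alpha+\delta)$ modulo $\mathfrak q$. So $(\beta,\delta)=0$. By Lemma~\ref{flats}(a), this wall is then in the same parallel class, which is impossible.

(d) Elements of $N$ are scalar on $\bV_q$. Hence $N\cap W_I=1$ for $|I|\le2$, and an odd element of $N$ would act as $-1$ on $\bV_q$ and on $\mathcal E$. But Lemma~\ref{walk}, applied to the prime $q$ with trivial $Q_0$ and $k=1$, shows that the image of $W$ contains a nonzero element of $\mathcal E$. An element acting as $-1$ does not centralize it. So $N\le W^+$.

The group $F_H$ contains $\Omega_p$ modulo scalars, whose Sylow $2$-subgroups are not cyclic. Let a label have root $\alpha\in\bV_p$, and let $\beta$ be a unit vector orthogonal to $\alpha$. The product of the reflections in $\alpha$ and $\beta$ is a non-scalar involution in $\Omega_p$ that fixes the label.

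(e) By Lemma~\ref{walk}, $\pi_D(\varphi(N))$ contains a conjugate in $R_D$ of the generating set $D$. For the last statement, take a root with full support. Its label lies outside $T_0$ for large $q$, and so do the conjugates of this label under $1\times\Omega_p$. Their roots in $\bV_p$ run through all unit vectors. Only a proportion $O(1/p)$ of them are equal or linked to a given label.
\end{proof}

By (a), the graph of $C$ satisfies the definition of a diagram over $T$, except that it is infinite. We call the labels of a period in (c), read in order, a \emph{line word}.

\section{The Intersection Property}\label{s5}

The quotient $N\backslash C$ is infinite if $W$ has an affine subgroup, so we close up its flats. Choose $M_0$ so that, for every affine subgroup $P$,
\begin{enumerate}
\item[(M1)] each translation in $eM_0\Z^d\cap U_P$ is induced by an element of $N\cap P$;
\item[(M2)] no vector in $eM_0\Z^d\setminus U_P$ joins two points of $P$-depth at most $c+2d_0e$.
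\end{enumerate}
This is possible because $U_P$ is rational and there are finitely many conjugacy classes of affine subgroups.

Let $M$ be a multiple of $M_0$. A \emph{move in $P$} adds a vector of $eM\Z^d$ to the $P$-coordinate of a vertex of $C^P$. Let $X_M$ be the quotient of the labelled graph $C$ by the equivalence relation generated by $N$ and the moves. A vertex is \emph{reduced} if none of its deep coordinates can be made non-deep by a move.

\begin{lemma}\label{XM}
There is a constant $c_1$, independent of $M$, such that the following hold.
\begin{enumerate}
\item[(a)] $X_M$ is a finite diagram. The edges at the class of a reduced vertex are the images of the edges at that vertex. A reduced vertex equivalent to a chamber $u$ lies in $Nu$.
\item[(b)] If $|D|\le e$, then each $D$-component of $X_M$ has at most $c_1$ vertices, or is a cycle reading $\kappa^{M'}$, where $\kappa$ is a line word and $M'$ divides $M$.
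\end{enumerate}
\end{lemma}

\begin{proof}
(a) To reduce a vertex, use moves to make non-deep all the deep coordinates for which this is possible. By (M1) and (M2), the result is unique up to $N$.

Suppose that two vertices differ by a move in $P$. If some move makes their $P$-coordinates non-deep, then they have the same reduction up to $N$. Otherwise, up to $N$, their reductions are $P$-deep and differ by that move. Thus any two equivalent reduced vertices are connected by elements of $N$ and by moves in which the changed coordinate is deep at both ends. This proves the last assertion of (a).

By Lemma~\ref{flats}(b), a move in $P$ from a $P$-deep vertex carries every edge at that vertex to an equivalent edge with the same label. So every edge at a class appears at each of its reduced vertices. The diagram conditions are therefore inherited from $C$. Each class has a vertex whose depths are bounded in terms of $M$, so $X_M$ is finite by Lemma~\ref{flats}(d).

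(b) Represent a vertex of the component by $x\in C$, chosen so that no move decreases the depth of a deep coordinate. Let $Y$ be the $D$-component of $x$ in $C$. It is a convex subcomplex.

Suppose first that $Y$ is crossed by $e$ walls from one parallel class of some $P$. Then $D$ is the set of labels of that class. A wall separating $Y$ from $C^P$ would cross all these $e>c_0$ walls, contrary to Lemma~\ref{flats}(a). So $Y$ meets $C^P$. Reduction keeps a vertex inside $C^P$, and by Lemma~\ref{labels}(c) each vertex of $C^P$ has exactly two $D$-edges. Hence the component in $X_M$ is the image of a coordinate line of $C^P$, and is a cycle as described.

Otherwise every depth varies by less than $d_0e$ on $Y$. We claim that each $y\in Y$ is reduced. If a move made a deep coordinate of $y$ non-deep, then by (M1) and (M2) its depth would exceed $c+2d_0e$. The same move would then decrease the depth of $x$. This proves the claim, so $Y$ maps onto the component in $X_M$. It suffices to bound the number of $N$-orbits that meet $Y$.

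Let $\mathcal P$ be the set of affine subgroups for which $x$ has depth greater than $c+d_0e$. Its size is bounded, as its members commute. For $y\in Y$, obtain $y^\circ$ by replacing each coordinate $y_P$, $P\in\mathcal P$, by the coordinate of a fixed chamber. All depths of $y^\circ$ are at most $c+2d_0e$. Also, a vertex lies in only finitely many flats, since each is determined by two adjacent parallel walls. By Lemma~\ref{flats}(d), the tuples $(y^\circ,(P)_{P\in\mathcal P})$ fall into boundedly many $N$-orbits. The tuples $(y_P)_{P\in\mathcal P}$ also take boundedly many values.

Suppose that $y$ and $y'$ agree in both respects. Some $w\in N$ sends $y^\circ$ to $y'^\circ$ and normalizes every $P\in\mathcal P$. It fixes a chamber of each such $P$, and so lies in $P^\perp$. Hence $wy=y'$.
\end{proof}

The construction of $\bR$ is invariant under $F$, so $\varphi$ induces a homomorphism $\bar\varphi\colon W\to\bR\rtimes F$ to a finite group.

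\begin{theorem}\label{IP}
For every constant $c_2$ there is a function $f$, with $f(j)\ge c_2\,\omega(j-1)$ for all $j\ge1$, such that $\bar\varphi$ has the intersection property.
\end{theorem}

\begin{proof}
We choose $b_j$ and $f(j)=b(j,m_0)$ recursively. For $1\le j\le e$, take one integer $b_j\ge\max(c_1,c_2,eM_0)$. This already determines $\bR_D$ for $|D|\le e$. All line words consist of $e$ pairwise unlinked labels, so they have the same order $M$ in $\bR$. By $(*)$, the completion of a cycle reading $\kappa^{M_0}$ is an $\bR$-set, so $M_0$ divides $M$. If there are no affine subgroups, take $M=M_0$. For $j>e$, put $b_j=\max(b_e,|X_M|)$.

Let $M'$ divide $M$. A cycle reading $\kappa^{M'}$ is a component of $Y\times O$, where $Y$ is the cycle reading $\kappa$ once and $O$ is the coset space of $\langle[\kappa]^{M'}\rangle$. By Lemma~\ref{XM}(b), $X_M$ is therefore $0$-tame. By Theorem~\ref{hull}, it is convex.

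Let $u\in W_I$ and $v\in W_J$ have the same image under $\bar\varphi$, and put $K=I\cap J$. A path from $1$ to $u$ has its value in $\bR_{T_I}\cap\bR_{T_J}=\bR_{T_K}$. By convexity, there is a $T_K$-path in $X_M$ with the same ends and the same value. Lift it to $C$ one edge at a time, starting at $1$ and reducing the current vertex by moves after each step.

The lift stays in $C_K$. For its edges this is Lemma~\ref{labels}(b). As for the moves, if a vertex of $C_K$ is $P$-deep, then two parallel walls of $P$ separate it from $1$, so $P\le W_K$. Each move is realized by a path reading $M$-th powers of line words, and these are trivial in $\bR$.

By Lemma~\ref{XM}(a), the lift ends at a chamber $w\in Nu$, which must lie in $W_K$. Then $\bar w=\bar u$, and $\hat w$ and $\hat u$ have the same image in $\bR$. Hence $\bar\varphi(u)=\bar\varphi(w)$.
\end{proof}

\section{Extension Construction}\label{s6}

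Fix $H\in\{W,W^+\}$. We construct finite sets with a right action of $R\rtimes F_H$, on which $H$ acts through $\varphi$. We draw them as labelled graphs without loops. Images under $F_H$ are called \emph{translates}. A graph in which the labels at each vertex are distinct and pairwise unlinked always defines an action of $R$.

By Lemma~\ref{labels}(e), we can choose $\ell\ge2$ with two properties. First, $N$ has a finite symmetric generating set whose words $\hat w$ have length at most $\ell$. Second, if $|D|\le30r$ and $t\in D$, then $\pi_D(\hat w)=t$ for some $w\in N$ with $\hat w$ of length at most $\ell$.

A point is \emph{thin} if at most $14r$ labels occur within distance $\ell$ of it. If $D$ contains these labels, then a word of length at most $\ell$ acts on the point as its image under $\pi_D$ does. Hence:
\begin{equation}\label{thin}
\text{for thin $y,y'$ and any $t\in T$, some $w\in N$ has $yw=yt$ and $y'w=y't$.}
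\end{equation}

Let $s_1,\ldots,s_r$ be the labels of the simple reflections, and let $t_0$ be another label. Put
\[
\gamma=t_0\ast\ast\;t_0\ast\ast\ast\;t_0\ast s_1\ast s_2\cdots\ast s_r\,\ast,
\]
where the stars are distinct new labels, each linked to no letter of $\gamma$. This word has length $2r+9$, and any three cyclically consecutive letters are distinct.

The gaps between the occurrences of $t_0$ are $3$, $4$ and $2r+2$, which are all different. An element of $F$ fixing $s_1,\ldots,s_r$ is trivial. Together these give the following rigidity.

\begin{quote}
$(\dagger)$ Let $\sigma,\sigma'\in F$. If the two-way infinite periodic paths reading $\sigma(\gamma)$ and $\sigma'(\gamma)$ are isomorphic, then $\sigma=\sigma'$, and the isomorphism is a shift by whole periods.
\end{quote}

A \emph{tail} is a path reading $\gamma^\ell$ whose vertices, after the first, lie on no other edges, and whose translates are disjoint. Its last vertex is its \emph{tip}. We can \emph{join} two tips, or translates of tips, from different $F_H$-orbits. To do so, add an edge between them whose label is neither equal nor linked to the labels at its ends, together with all translates of that edge. The result is again an action of $R\rtimes F_H$.

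By Lemma~\ref{labels}(d), a regular $F_H$-orbit of edges contains an even number of edges with each label. Also, $F_H$ acts evenly on a regular orbit of points. Therefore joining does not change the sign of any element, and $H$ acts evenly on any disjoint union of $|F_H|$ regularly permuted translates of one graph.

A \emph{piece} is a finite $R\rtimes F_H$-set on which $H$ acts evenly, with chosen tails in different orbits, such that every $N$-orbit contains a translate of a chosen tip.

Let $a$ be a label that is neither equal nor linked to any letter of $\gamma$. A \emph{comb} is a path reading a power of $\gamma$, with finitely many \emph{teeth} attached at intervals of $\ell$ periods. Each tooth is a path reading $a\gamma^\ell$. After the last tooth, the main path continues for $L$ periods and ends with an edge labelled $a$. This last part is the \emph{arm}.

\begin{definition}
Take $|F_H|$ disjoint translates of a comb, permuted regularly. For each $\sigma\in F_H$, use two teeth to join the comb to its translate by $\sigma$. Then take finitely many pieces, possibly none, and join each of their chosen tails to a tooth of its own. Some teeth may remain unused. The result is an \emph{assembly} $\cY(L)$.
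\end{definition}

All points of the combs are thin, and so are the points within distance $\ell$ of a tip. Increasing $L$ by $1$ adds $n_0=(2r+9)|F_H|$ points.

\begin{proposition}\label{giant}
Fix the teeth and the pieces. For all large $L$, the group $H$ induces the alternating group on $\cY(L)$. If $H=W^+$, then the kernel of this action is not normal in $W$.
\end{proposition}

\begin{proof}
The group $H$ acts evenly, by the remarks above. By~\eqref{thin}, one $N$-orbit contains the combs and all points within distance $\ell$ of a tip. Any point of a piece can be sent to a translate of a tip by a sequence of generators of $N$. The joins do not affect this sequence until it comes within distance $\ell$ of such a point. So $N$ is transitive.

Call a point of an arm \emph{inner} if it is more than $\ell+2(2r+9)$ steps from both ends of that arm. All but boundedly many points are inner.

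Suppose that $H$ preserves an equivalence relation $\equiv$ with classes of size at least $2$. For large $L$, there are distinct inner points $y\equiv y'$. By~\eqref{thin}, we may apply any label to both members of an equivalent pair of comb points.

Follow the arm from $y$ for one period, applying the same labels to $y'$. If the sets of labels at the two points ever differ, then some label moves exactly one of them. If they never differ, then by $(\dagger)$ the points lie on the same arm, a whole number of periods apart. In that case move both towards the free end until the label $a$ moves just one. In either case, two neighbouring points of an arm are equivalent.

Any three consecutive labels of the arm are distinct, so applying successive labels spreads this class over all inner points of the arm. The class then contains a point together with its images under the generators of $N$. It is therefore $N$-invariant, and is the whole set. Thus $H$ is primitive.

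On the union of the two-way infinite periodic paths reading $\sigma(\gamma)$, $\sigma\in F_H$, the group $N$ induces a virtually abelian group. Consider instead the one-way infinite arm ending with the edge $a$. By Lemma~\ref{labels}(e), $N$ induces on it the same group as $R$. This group contains all finitary permutations, because $a$ is a transposition whose conjugates by successive labels generate them. It is not virtually abelian.

So some $w\in N$ is trivial on all the two-way infinite paths, but not on the one-way infinite arm. For large $L$, this fixed element is nontrivial on $\cY(L)$ and moves boundedly many points. Jordan's theorem proves the first statement.

Now let $H=W^+$, and suppose that the kernel is normal in $W$. Conjugation by $s\in S$ then induces an automorphism of the alternating group, which is realized by a permutation $\mu$ of $\cY(L)$. For $w\in N$ we have $\varphi(sws)=\hat s\,\bar s(\hat w)\,\hat s$. So the permutation $\nu=\mu\hat s$ satisfies
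\[
(y\hat w)\nu=(y\nu)\,\bar s(\hat w)\qquad(w\in N).
\]
If $y$ and $y\nu$ are thin, then choosing $w$ as for~\eqref{thin} gives $(yt)\nu=(y\nu)\,\bar s(t)$ for every label $t$.

Take $y$ so that both $y$ and $y\nu$ are inner, and follow the arm for a period. We find $\sigma,\sigma'\in F_H$ for which the periodic paths reading $\bar s\sigma(\gamma)$ and $\sigma'(\gamma)$ are isomorphic. By $(\dagger)$, $\bar s\in F_H$. This contradicts $N\le W^+$.
\end{proof}

Two kinds of pieces are needed. The first adjusts the degree.

\begin{lemma}\label{sizes}
For each prime $\lambda$ dividing $n_0$, there is a piece with one chosen tail whose size is prime to $\lambda$.
\end{lemma}

\begin{proof}
Take an assembly with no pieces, with $n_0$ unused teeth in each comb, and with $L$ large. Let its size be $n_1$, and let $k$ be the largest power of $\lambda$ dividing $n_1$. Replacing $L$ by $L+1$ if necessary, we have $k\le n_0$. The set of $k$-subsets has size $\binom{n_1}{k}$, which is prime to $\lambda$.

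By Proposition~\ref{giant}, $H$ acts on this set through $A_{n_1}$, and so acts evenly. The transitive normal subgroup $N$ also induces $A_{n_1}$, so it is transitive on $k$-subsets. Finally, $k$ points moving in step along $k$ unused teeth trace out a tail.
\end{proof}

The second kind of piece carries the intersection property.

\begin{lemma}\label{cone}
There is a constant $c_3$ such that, for every $f$, there is a piece $\cZ$ with the following properties.
\begin{enumerate}
\item[(a)] Let $u,v\in H$ each lie in a proper standard parabolic subgroup. If they act alike on an assembly containing $\cZ$, then $\bar\varphi(u)=\bar\varphi(v)$.
\item[(b)] If $D\subseteq T_K$ with $K\ne S$, then each $R_D$-orbit on $\cZ$ is an $\bR_D$-set or has at most $c_3\,\omega(|D|-1)$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{labels}(e), choose labels $x_1,\ldots,x_m\notin T_0$ so that no label of $T_0$ is linked to all of them. Choose $x_i'\notin T_0$ neither equal nor linked to $x_i$ or $x_{i+1}$, where $x_{m+1}$ is the first letter of $\gamma$. Write
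\[
t_1t_2\cdots t_j=(x_1x_1')^\ell(x_2x_2')^\ell\cdots(x_mx_m')^\ell .
\]
Let $\Pi$ be the path reading $t_1\cdots t_j\gamma^\ell$, with vertices $0,1,2,\ldots$. None of this depends on $f$. All points of $\Pi$ are thin, so $N$ is transitive on $\Pi$.

Take $\bR_{T_0}\times\Pi$, with the edges of $\Pi$ in each copy of $\Pi$. For $i<j$, also let $t\in T_0$ send $(z,i)$ to $(zt,i)$ whenever $t$ is linked to all of $t_1,\ldots,t_i$. In particular, all of $T_0$ acts at level $0$. If $t\in T_0$ is linked to $t_i$, then it acts in the same way at levels $i-1$ and $i$. So this defines an action of $R$, and the projection to $\Pi$ is equivariant.

Let $\cZ$ consist of $|F_H|$ disjoint translates of this set, and choose the tail in every copy of $\Pi$. Each $N$-orbit contains a translate of a tip, so $\cZ$ is a piece.

If $u\in H_K$ with $K\ne S$, then $\hat u\in R_{T_0}$. So $u$ sends $(1,0)$ to the translate of $([\hat u],0)$ by $\bar u$. This proves (a).

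For (b), note that the roots of $\sigma(s_1),\ldots,\sigma(s_r)$ span $V_q$ for every $\sigma\in F$. So no translate of $D$ contains all letters of $\gamma$, and a $D$-path cannot traverse a period of any translate of $\gamma$.

It suffices to consider the orbits of a translate $D'$ of $D$ on $\bR_{T_0}\times\Pi$. If $D'$ contains no $t_i$, then an orbit lies in a single level and is an $\bR_{D'}$-set, or it lies within the length of one period of a tail. If $D'$ contains some $t_i$, then $|D'\cap T_0|<|D|$. Every orbit then lies in a set $z\bR_{D'\cap T_0}\times\Pi$, so we may take $c_3=|\Pi|$.
\end{proof}

\section{Main Theorem}\label{s7}

We first combine the constructions for an arbitrary Coxeter diagram.

\begin{theorem}\label{cox}
Let $W$ be an irreducible Coxeter group of finite rank, with all $m_{st}$ finite, that is neither finite nor affine. For all sufficiently large $n$ there are polytopal epimorphisms $W\to A_n$ and $W^+\to A_n$, and the second can be chosen so that its kernel is not normal in $W$.
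\end{theorem}

\begin{proof}
Let $H$ be $W$ or $W^+$. Fix the pieces of Lemma~\ref{sizes}, one for each prime dividing $n_0$. Their sizes generate $\Z/n_0\Z$. Choose $c_2$ larger than these sizes, than $c_3$, and than $10(2r+9)$. Take $f$ as in Theorem~\ref{IP}, and let $\cZ$ be the piece given by Lemma~\ref{cone}.

Consider assemblies containing $\cZ$ and fewer than $n_0$ copies of the fixed pieces, built on a comb with a fixed, large enough number of teeth. Their sizes take every value modulo $n_0$, and increasing $L$ by $1$ adds $n_0$ points. By Proposition~\ref{giant}, for every large $n$ one of these assemblies gives an epimorphism $\theta\colon H\to A_n$. When $H=W^+$, its kernel is not normal in $W$.

Let $I\ne S$ and $\emptyset\ne D\subseteq T_I$. As in the proof of Lemma~\ref{cone}, a $D$-path cannot traverse a period of any translate of $\gamma$. So an $R_D$-orbit that meets a comb has at most $10(2r+9)$ points, and every other orbit lies in one piece. Each orbit therefore has at most $f(|D|)$ points or is an $\bR_D$-set. By $(*)$, the group $R_{T_I}$ acts through $\bR_{T_I}$. Hence elements of $H_I$ with the same image under $\bar\varphi$ have the same image under $\theta$.

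Now let $I$ and $J$ be proper subsets of $S$, and suppose that $\theta(u)=\theta(v)$ with $u\in H_I$ and $v\in H_J$. By Lemma~\ref{cone}(a), $\bar\varphi(u)=\bar\varphi(v)$. By Theorem~\ref{IP}, $\bar\varphi(u)=\bar\varphi(w)$ for some $w\in W_{I\cap J}$. Since $w\in Nu$ and $N\le W^+$, we have $w\in H_{I\cap J}$. The previous paragraph gives $\theta(u)=\theta(w)$, which proves the intersection property.

Finally, suppose that $|I|\le2$, $u\in H_I$ and $\theta(u)=1$. Then $u\in N$ by Lemma~\ref{cone}(a), so $u=1$ by Lemma~\ref{labels}(d).
\end{proof}

\begin{theorem}\label{main}
Let $r\ge3$, and let $p_1,\ldots,p_{r-1}\ge2$ be integers. The following are equivalent.
\begin{enumerate}
\item Every $p_i$ is at least $3$, and the symbol $\{p_1,\ldots,p_{r-1}\}$ is neither spherical nor Euclidean.
\item For all sufficiently large $n$, the group $A_n$ is the automorphism group of a regular polytope of type $\{p_1,\ldots,p_{r-1}\}$, and also of a chiral polytope of that type.
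\item For infinitely many $n$, the group $A_n$ is the automorphism group of a regular or chiral polytope of that type.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W=[p_1,\ldots,p_{r-1}]$. Theorem~\ref{cox} shows that (1) implies (2), and clearly (2) implies (3).

Suppose that (1) fails. If $W$ is finite or affine, then it is virtually abelian, so $W$ and $W^+$ have only finitely many alternating quotients. If some $p_i=2$, write $W=W_1\times W_2$ accordingly. The group of a regular polytope of this type is a product of two nontrivial commuting subgroups, so it is not a non-abelian simple group.

In a non-abelian simple quotient of $W^+$, one of the commuting normal subgroups $W_1^+$ and $W_2^+$, say $W_1^+$, has trivial image. For a simple reflection $s\in W_1$ we have $[s,W^+]\le W_1^+$. So the kernel is normal in $W$, and the quotient does not give a chiral polytope. Thus (3) fails.
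\end{proof}

Up to reversal, the excluded symbols with no entry $2$ are
\[
\{3,\ldots,3\},\ \{4,3,\ldots,3\},\ \{3,4,3\},\ \{5,3\},\ \{5,3,3\},\ \{4,4\},\ \{4,3,\ldots,3,4\},\ \{3,6\},\ \{3,3,4,3\}.
\]
The proof does not give an explicit lower bound for $n$. As a special case, the last entry in the theorems of~\cite{CHOP,CHO} on alternating groups can be prescribed.

\begin{corollary}
Let $r\ge3$ and $k\ge7$. For all sufficiently large $n$, the group $A_n$ is the automorphism group of a chiral polytope of rank $r$ with simplex facets and type $\{3,\ldots,3,k\}$.
\end{corollary}

\begin{thebibliography}{99}
\small
\bibitem{ABO} K. Auinger, J. Bitterlich and M. Otto. Finite approximation of free groups I: the $F$-inverse cover problem. arXiv:2208.03273.
\bibitem{BdH} Y. Benoist and P. de la Harpe. Adh\'erence de Zariski des groupes de Coxeter. \emph{Compos. Math.} 140, 2004.
\bibitem{Brink} B. Brink. The set of dominance-minimal roots. \emph{J. Algebra} 206, 1998.
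\bibitem{BH} B. Brink and R. B. Howlett. A finiteness property and an automatic structure for Coxeter groups. \emph{Math. Ann.} 296, 1993.
\bibitem{Buran} M. Buran. Alternating quotients of right-angled Coxeter groups. arXiv:1906.00857.
\bibitem{CFLM} P. J. Cameron, M. E. Fernandes, D. Leemans and M. Mixer. Highest rank of a polytope for $A_n$. \emph{Proc. Lond. Math. Soc.} 115, 2017.
\bibitem{Caprace} P.-E. Caprace. Conjugacy of 2-spherical subgroups of Coxeter groups and parallel walls. \emph{Algebr. Geom. Topol.} 6, 2006.
\bibitem{Conder} M. Conder. Generators for alternating and symmetric groups. \emph{J. London Math. Soc.} 22, 1980.
\bibitem{CHO} M. Conder, I. Hubard and E. O'Reilly-Regueiro. Construction of chiral polytopes of large rank with alternating or symmetric automorphism group. \emph{Adv. Math.} 452, 2024.
\bibitem{CHOP} M. Conder, I. Hubard, E. O'Reilly-Regueiro and D. Pellicer. Construction of chiral 4-polytopes with alternating or symmetric automorphism group. \emph{J. Algebraic Combin.} 42, 2015.
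\bibitem{CHNS} M. Conder, V. Huc\'ikov\'a, R. Nedela and J. \v Sir\'a\v n. Chiral maps of any given hyperbolic type. \emph{Bull. Lond. Math. Soc.} 48, 2016.
\bibitem{Cornulier} Y. de Cornulier. Semisimple Zariski closure of Coxeter groups. arXiv:1211.5635.
\bibitem{Deodhar} V. V. Deodhar. On the root system of a Coxeter group. \emph{Comm. Algebra} 10, 1982.
\bibitem{DM} J. D. Dixon and B. Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem{Everitt} B. Everitt. Alternating quotients of Fuchsian groups. \emph{J. Algebra} 223, 2000.
\bibitem{FL} M. E. Fernandes and D. Leemans. String C-group representations of alternating groups. \emph{Ars Math. Contemp.} 17, 2019.
\bibitem{HW} F. Haglund and D. T. Wise. Coxeter groups are virtually special. \emph{Adv. Math.} 224, 2010.
\bibitem{arp} P. McMullen and E. Schulte. \emph{Abstract Regular Polytopes}. Cambridge University Press, 2002.
\bibitem{Mixer} M. Mixer. The ranks of alternating string C-groups. arXiv:1901.01646.
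\bibitem{MS} B. Monson and E. Schulte. Reflection groups and polytopes over finite fields, I. \emph{Adv. in Appl. Math.} 33, 2004.
\bibitem{Neumann} H. Neumann. \emph{Varieties of Groups}. Springer, 1967.
\bibitem{NR} G. A. Niblo and L. D. Reeves. Coxeter groups act on CAT(0) cube complexes. \emph{J. Group Theory} 6, 2003.
\bibitem{Nori} M. V. Nori. On subgroups of $GL_n(\mathbb F_p)$. \emph{Invent. Math.} 88, 1987.
\bibitem{SGV} A. Salehi Golsefidy and P. P. Varj\'u. Expansion in perfect groups. \emph{Geom. Funct. Anal.} 22, 2012.
\bibitem{SW} E. Schulte and A. I. Weiss. Chiral polytopes. In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, Amer. Math. Soc., 1991.
\bibitem{problems} E. Schulte and A. I. Weiss. Problems on polytopes, their groups, and realizations. \emph{Period. Math. Hungar.} 53, 2006.
\end{thebibliography}

\end{document}
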